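\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sM}{\mathfrak{M}}
\newcommand{\sZ}{\mathfrak{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ms}{\mathsf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
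\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Periods of Supersymmetric Curves with Arbitrary Spin Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At a spin structure without sections, the differential of the period map of supersymmetric curves is known to be surjective, and it is never injective. We remove the hypothesis on the spin structure and compute the rank of the differential at every spin curve $(C,L)$. It is surjective exactly when the surface $L+C-C$ avoids the singular locus of the theta divisor. In the last part of the paper we study odd spin structures. The curves with $h^0(L)=1$ that have a period matrix form a smooth superstack of dimension $3g-3|g-2$, and a Torelli theorem holds there: the period map embeds an explicit dense open subset of its non-reduced coarse space. We also give local equations for the image.
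\end{abstract}

\maketitle

\section{Introduction}

A supersymmetric (susy) curve is a Riemann surface $C$ with a spin structure $L$, deformed over a base with both commuting and anticommuting parameters. Its periods are even functions on the base, and they can leave the Jacobian locus in nilpotent directions. Let $\sM_g$ be the moduli superstack of susy curves of genus $g\geq 2$, let $\sM_g/\Gamma$ be its bosonic quotient, obtained by keeping only the even functions, and let $\N_g$ be the moduli stack of principally polarized abelian varieties with a symmetric theta divisor. Codogni and Viviani \cite[Section 6]{CV} studied the period map $\sM_g/\Gamma\dashrightarrow\N_g$ on the locus $h^0(L)=0$. They proved that its differential is surjective there, and observed that the dimensions rule out injectivity.

The hypothesis $h^0(L)=0$ excludes the theta-null divisor and the whole odd component of $\sM_g$. In the first part of this paper we drop it, and determine the rank of the infinitesimal period map at all spin curves. In the second part we deduce that the Torelli theorem, which fails for a general even spin structure, is true for a general odd one. We now describe the contents section by section. Tensor products of line bundles on $C$ are written additively, and $K$ is the canonical bundle.

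Section \ref{sec:spin} is about ordinary curves. For a spin curve $(C,L)$ we put
$$
r=h^0(L),\qquad W=H^0(K)\cdot H^0(L)\subseteq H^0(K+L),\qquad V=H^0(K+L)/W,\qquad v=\dim V .
$$
We define a linear map $\sigma_L$ from the space $I_2$ of quadrics through the canonical curve to $\bigwedge^2V$, and we compute its rank. For $r\geq1$ the answer depends on the following invariants.
\begin{itemize}
\item $b$ is the degree of the base divisor $D$ of $|L|$, and $e$ is the degree of the base divisor of $|K-D|$.
\item $\nu$ is the number of unordered pairs $\{p,q\}$ with $h^0(L+q-p)>r$. They are counted with the multiplicities of Definition \ref{def:nu}, which all equal one if $D$ is reduced.
\end{itemize}
One has $v=b+r-2$ if $r=1$ or if $|L-D|$ maps $C$ onto a rational normal curve, and $v=b$ otherwise.

In Section \ref{sec:susy} we say that a susy curve \emph{admits periods} if it has $g$ holomorphic differentials with normalized $\fa$-periods. This is the least one needs in order to write down a period matrix, and it is automatic when $r=0$. We show that it is also enough, and we express it by equations on a Kuranishi family.

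In Section \ref{sec:inf} we differentiate. The tangent space of $\sM_g/\Gamma$ at the split curve $C_L$ is an extension of $\bigwedge^2H^1(-L)$ by $H^1(T_C)$. Let $\TT_L$ be the preimage in it of $\bigwedge^2V^\vee$. This subspace has dimension $3g-3+\binom v2$, and it is the whole tangent space if $r=0$.

\begin{theoremalpha}[= Theorem \ref{thm:diff} and Corollaries \ref{cor:rank}, \ref{cor:surj}]\label{T:A}
Let $(C,L)$ be any spin curve of genus $g\geq2$.
\begin{enumerate}
\item The tangent vectors of $\sM_g/\Gamma$ that come from deformations of $C_L$ admitting periods are exactly those of $\TT_L$. The period maps of all these deformations are governed to first order by a single linear map
$$dP_L\colon \TT_L\longrightarrow \Sym^2H^1(C,\cO).$$
\item Its rank is
$$
\rk dP_L=\begin{cases}
\binom{g+1}{2}&\text{if } r=0,\\[2pt]
3g-3+\binom v2-\nu-(r-1)e&\text{if $r\geq1$ and $C$ is not hyperelliptic},\\[2pt]
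2g-1&\text{if $r\geq1$ and $C$ is hyperelliptic}.
\end{cases}
$$
\item The map $dP_L$ is surjective if and only if $h^0(L+q-p)\leq1$ for all $p,q\in C$, that is, if and only if $L+C-C\subset\mathrm{Pic}^{g-1}(C)$ does not meet the singular locus of the theta divisor.
\end{enumerate}
\end{theoremalpha}

The case $r=0$ is the theorem of Codogni and Viviani. They derive it from an analytic formula of D'Hoker and Phong \cite{DP}, \cite[Section 8.3]{Wi}, which involves the Szeg\H{o} kernel of $L$. When $r\geq 1$ there is no such kernel on $C\times C$. Our computation uses the fact that it still exists on the finite scheme $D\times D$.

Section \ref{sec:odd} is devoted to the case $r=1$. Here $v=g-2$, and the identity $3g-3+\binom{g-2}2=\binom{g+1}2$ says that the source and the target of $dP_L$ have the same dimension.

\begin{theoremalpha}[= Corollary \ref{cor:stack} and Theorems \ref{thm:torelli}, \ref{thm:schottky}]\label{T:B}
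Let $g\geq2$.
\begin{enumerate}
\item The susy curves with $h^0(L)=1$ that admit periods form a smooth locally closed substack $\sZ_g\subset\sM_g$ of dimension $3g-3|g-2$.
\item The kernel and the cokernel of the differential of the period map $\sZ_g/\Gamma\to\N_g$ both have dimension $\nu$. The locus $\sZ_g^\circ$ where $\nu=0$ is open and dense.
\item The period map is a locally closed embedding of the coarse space of $\sZ_g^\circ/\Gamma$, with its non-reduced structure, into the coarse space of $\N_g$.
\item Let $g\geq4$. Near the period of a point of $\sZ_g^\circ$, the Siegel space has coordinates $t_1,\dots,t_{3g-3}$ and $x_{ij}=-x_{ji}$, $1\leq i,j\leq g-2$, in which the schematic image is defined by
$$x_{ij}x_{kl}+x_{ik}x_{jl}=0\qquad\text{for all } i,j,k,l.$$
The image has multiplicity $2^{g-3}$ along the Jacobian locus. The $d$-th power of the Schottky ideal vanishes on it if and only if $d\geq\lfloor g/2\rfloor$.
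\end{enumerate}
\end{theoremalpha}

A morphism to an ordinary stack only sees even functions, so the quotient by $\Gamma$ cannot be avoided in a Torelli theorem for this period map. Part (4) answers locally, for odd spin structures, the super Schottky problem raised at the end of \cite{CV}. The coordinates are explicit when $D$ is reduced (Proposition \ref{prop:formula}). We do not describe the image at the points with $\nu>0$, and we do not know equations for it in terms of modular forms.

Let us place these results in the literature. For $r=0$, Felder, Kazhdan and Polishchuk \cite{FKP} expressed the second variation of the periods as a Massey product, and our definition of $\sigma_L$ extends theirs. By their work, completed by Shen \cite{Sh} and by Donagi and Noja \cite{DN}, the least power of the Schottky ideal vanishing on the image of the locus $r=0$ is the $g$-th, for all $g\geq 4$. An algebraic construction of the period map is given in \cite{BHP}.

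For $r\geq1$, it is proved in \cite[Sections 3 and 4]{FKP} that the direct image of the Berezinian is not locally free on $\sM_g$, and the pole of the period matrix along the theta-null divisor is controlled by a Pfaffian. The cup product used there is the linear part of our equations for admitting periods. The role of odd periods as obstructions to freeness goes back to Bergvelt and Rabin \cite{BR}, and superfields with odd spin structure are treated in \cite{DP}. We are not aware of earlier results on the rank or on the injectivity of the period map when $r\geq1$.

\section{Spin curves and quadrics}\label{sec:spin}

The goal of this section is to construct the map $\sigma_L$ and to compute its rank. We fix a spin curve $(C,L)$ of genus $g\geq2$ over $\C$, and keep the notation $r,W,V,v$ of the introduction. A local coordinate $z$ always comes with a square root of $dz$, which trivializes the powers of $L$.

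We regard $\Sym^2H^0(K)$ as the space of symmetric sections of $K\boxtimes K$ on $C\times C$, and write $\omega\cdot\omega'=\omega\otimes\omega'+\omega'\otimes\omega$. Restriction to the diagonal is denoted by $m\colon\Sym^2H^0(K)\to H^0(2K)$, and $I_2=\ker m$. We identify $\bigwedge^2V$ with the skew maps $V^\vee\to V$ by $(\xi\wedge\xi')(x)=\langle x,\xi'\rangle\xi-\langle x,\xi\rangle\xi'$.

\subsection{The map $\sigma_L$}

A class $x\in H^1(-L)=H^0(K+L)^\vee$ is represented by a finite system $\chi$ of principal parts of $-L$, with $\langle x,\xi\rangle=\sum\Res\chi\xi$. The support of $\chi$ can be chosen away from any given finite set. Suppose that $x\in V^\vee$. For $\omega\in H^0(K)$, the principal parts $\chi\omega$ are orthogonal to $H^0(L)$. By Serre duality they are the principal parts of a meromorphic section $\psi_\omega$ of $L$, unique up to $H^0(L)$. For $Q=\sum Q_{ij}\,\omega_i\otimes\omega_j\in I_2$ we set
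\begin{equation}\label{eq:sigma}
\sigma_L(Q)(x)=\Big[\sum_{i,j} Q_{ij}\,\omega_i\,\psi_{\omega_j}\Big]\in V .
\end{equation}

\begin{lemma}\label{lem:sigma}
Formula \eqref{eq:sigma} defines a linear map $\sigma_L\colon I_2\to\bigwedge^2V$. It is injective if $r=0$.
\end{lemma}
\begin{proof}
The sum has principal parts $\chi\, m(Q)=0$, so it is holomorphic. Another choice of the $\psi_{\omega_j}$ changes it by an element of $W$. Another choice of $\chi$ differs by the principal parts of a meromorphic section $\lambda$ of $-L$, and this changes the sum by $\lambda\, m(Q)=0$. Let $x,x'$ be represented by $\chi,\chi'$ with disjoint supports. The residue theorem for $\sum Q_{ij}\psi'_{\omega_i}\psi_{\omega_j}$ gives $\langle x',\sigma_L(Q)(x)\rangle+\langle x,\sigma_L(Q)(x')\rangle=0$.

If $r=0$ and $\chi$ is a simple pole at $q$, then $\psi_\omega=\omega(q)\psi$ for a generator $\psi$ of $H^0(L+q)$. Thus $\sigma_L(Q)(x)=Q(\cdot,q)\psi$, which is non-zero for $Q\neq0$ and $q$ general.
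\end{proof}

\subsection{Multiplication maps}

Let $N$ be a base point free line bundle with $h^0(N)=k+1\geq2$. We say that $N$ is of \emph{pencil type} if it maps $C$ onto a rational normal curve. In that case we get a map $f\colon C\to\PP^1$ with $N=kA$, where $A=f^*\cO(1)$, and all sections of $N$ are pulled back from $\PP^1$. The next lemma is known, see \cite[Section 4.b]{Gr}. We include a proof by the method of \cite[Section 1.4]{La}.

\begin{lemma}\label{lem:green}
The cokernel of $H^0(K)\otimes H^0(N)\to H^0(K+N)$ has dimension $k-1$ if $N$ is of pencil type, and it is zero otherwise.
\end{lemma}
\begin{proof}
Let $E$ be the cokernel of $N^{-1}\to H^0(N)^\vee\otimes\cO$. By Serre duality the dimension in question is $h^0(E)-k-1$. Let $f\colon C\to Y$ be the map onto the normalization of the image of $C$, so that $N=f^*N_0$ and $H^0(N)=H^0(N_0)$. For $y\in Y$, a function in $H^0(f^*y)$ is a ratio of sections of $N$. Hence $h^0(f^*y)=h^0(y)$.

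If $Y=\PP^1$, then $E=A^{\oplus k}$ and $h^0(E)=2k$. Otherwise take general points $y_1,\dots,y_{k-1}\in Y$. By the general position theorem, $|N_0-\sum y_i|$ is a base point free pencil. Comparing its evaluation map with that of $N_0$, dualizing and pulling back, we obtain
$$0\to\textstyle\bigoplus_i\cO(f^*y_i)\to E\to N-\sum_i f^*y_i\to0 .$$
Therefore $h^0(E)\leq (k-1)+2$.
\end{proof}

\emph{Until the end of Subsection \ref{ss:pencil} we assume $r\geq1$.} Let $D$ be the base divisor of $|L|$, of degree $b$. Then $h^0(D)=1$, so $h^0(K-D)=g-b$. Let $D'$ be the base divisor of $|K-D|$, of degree $e$. Since $K-D=2(L-D)+D$, we have $D'\leq D$, with equality if $r=1$. Riemann--Roch gives
\begin{equation}\label{eq:RR}
h^0(D+D'')=1+\deg D''\qquad\text{for } 0\leq D''\leq D'.
\end{equation}
We fix $s\in H^0(L)$ whose divisor coincides with $D$ near the support of $D$.

Restriction gives a map $V\to V_D:=H^0((K+L)|_D)$. If $r=1$, it is injective and $v=g-2=b-1$. If $r\geq2$, it is surjective. By Lemma \ref{lem:green}, its kernel
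$$V_0=H^0(K+L-D)/W$$
then has dimension $r-2$ if $L-D$ is of pencil type, and is zero otherwise. This proves the formula for $v$ stated in the introduction.

\begin{lemma}\label{lem:mult}
If $C$ is not hyperelliptic, then $H^0(K)\cdot H^0(K-D)=H^0(2K-D-D')$.
\end{lemma}
\begin{proof}
For $r=1$ both sides equal $s^2H^0(K)$. Let $r\geq2$ and $N=K-D-D'=2(L-D)+(D-D')$. By Lemma \ref{lem:green} we must exclude that $N=kA$ is of pencil type, where $k=g-b-1$. Suppose that it is. Ratios of sections of $L-D$ are ratios of sections of $N$, so $L-D=k'A$ for some $k'\geq1$. The bundle $(k-2k')A=\cO(D-D')$ has $h^0=1$, whence $k=2k'$. On the other hand $k=\deg(L-D)=k'\deg A$. So $\deg A=2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:Dprime}
Let $r\geq2$ and $p\in D'$. Then $L-D$ is of pencil type, the functions in $H^0(D+p)$ are pulled back by the associated map $f\colon C\to\PP^1$, and $p$ has multiplicity one in $D'$.
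\end{lemma}
\begin{proof}
Let $n\geq1$ be the multiplicity of $p$ in $D$. By \eqref{eq:RR}, $H^0(D+p)=\langle1,\phi\rangle$, where $\phi$ has a pole of order $n+1$ at $p$. For $H=H^0(L)$ we have $H+\phi H\subseteq H^0(L+p)$, so $\dim(H+\phi H)\leq\dim H+1$.

Any non-zero finite dimensional space $H$ of meromorphic sections satisfying this inequality has a basis of the form $s_0,s_0\phi,s_0\phi^2,\dots$. Indeed, no such space is stable under $\phi$, so $H_1=H\cap\phi^{-1}H$ has codimension one in $H$. If $H_1\neq0$, then $H_1+\phi H_1=H$ for the same reason, and we conclude by induction. Thus $L-D$ is of pencil type, and we may take $f=\phi$.

If $2p\leq D'$, there is $\phi'\in H^0(D+2p)$ with a pole of order $n+2$ at $p$. This order is not divisible by $n+1$, so $\phi'\notin\C(\phi)$. Then $H^0(L+2p)$ contains $(H+\phi H)\oplus\phi'H$, which has dimension $2r+1>r+2$. This is impossible.
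\end{proof}

\subsection{The Szeg\H{o} kernel on the base divisor}

Choose a coordinate at each point of $D$, and write principal parts as polynomials in its inverse without constant term. On $D\times D$ we denote by $z$ and $w$ the coordinates on the two factors.

All sections of $L$ vanish on $D$. Hence every system $\rho$ of principal parts of $L$ bounded by $D$ comes from some $\psi\in H^0(L+D)$, and $(\psi-\rho)|_D$ depends only on $\rho$. So there is a unique function $h$ on $D\times D$ such that
$$
(\psi-\rho)|_D=\sum\Res_w h(z,w)\rho(w).
$$
The residue theorem for a product $\psi\psi'$ shows that $h$ is skew-symmetric. The role of the Szeg\H{o} kernel is played by $\frac1{z-w}+h$ at the points $(p,p)$, and by $h$ at the points $(p,q)$ with $p\neq q$. At the latter points $h$, as a section of $L\boxtimes L$, is independent of the coordinates.

\begin{definition}[The invariant $\nu$]\label{def:nu}
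We set
$$\nu=\sum_{\{p,q\}}\dim\cO_{D\times D,(p,q)}/(h),$$
the sum being over the unordered pairs of distinct points of $D$.
\end{definition}

For distinct $p,q\in D$, we have $h(p,q)=0$ if and only if all sections of $L+q$ vanish at $p$, that is, $h^0(L+q-p)>r$. Conversely, suppose that $p,q\in C$ satisfy this inequality. Then $p\neq q$ and $p\in D$. Also $q\in D$, since $h^0(L+p-q)=h^0(L+q-p)$. Therefore
\begin{equation}\label{eq:nu0}
\nu=0\iff h^0(L+q-p)\leq r\ \text{ for all } p,q\in C .
\end{equation}

Let $\cR$ be the kernel of the multiplication map $\Sym^2H^0(K|_D)\to H^0(2K|_D)$. It has dimension $\binom b2$. At a point $(p,p)$, an element of $\cR$ has the form $(z-w)u$ with $u$ skew, and a dimension count shows that $u$ is unique. We can therefore define multiplication by the Szeg\H{o} kernel,
$$
\mu\colon\cR\to\textstyle\bigwedge^2V_D,\qquad
\mu(\bar Q)=\begin{cases}\bar Q\,h&\text{at } (p,q),\ p\neq q,\\ u\,(1+(z-w)h)&\text{at } (p,p).\end{cases}
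$$
Since $1+(z-w)h$ is a unit, $\dim\ker\mu=\nu$. An element $\Xi\in\bigwedge^2V_D$ acts on principal parts $\chi\in V_D^\vee$ by $\Xi(\chi)=\sum\Res_w\Xi(z,w)\chi(w)$.

\begin{lemma}\label{lem:key}
Let $Q=\sum Q_{ij}\omega_i\otimes\omega_j\in\Sym^2H^0(K)$ be such that $m(Q)$ vanishes on $D$, and let $\bar Q\in\cR$ be its restriction to $D\times D$.
\begin{enumerate}[(i)]
\item If $Q\in I_2$, the image of $\sigma_L(Q)$ in $\bigwedge^2V_D$ is $\mu(\bar Q)$.
\item If $\mu(\bar Q)=0$, then $m(Q)$ vanishes on $D+D'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi$ be a system of principal parts of $-L$ bounded by $D$. The section $\xi=\sum Q_{ij}\omega_i\psi_{\omega_j}$ is holomorphic, because $\chi\, m(Q)$ is. Near $p\in D$, and modulo the ideal of $D$, the definition of $h$ gives
$$
\xi(z)\equiv\Res_{w=0}\frac{Q(z,w)\chi(w)}{z-w}+\sum\Res_wQ(z,w)h(z,w)\chi(w),
$$
where the first residue is taken at $p$. Write $Q(z,w)=\frac12Q(z,z)+\frac12Q(w,w)+(z-w)u(z,w)$ with $u$ skew. As $Q(w,w)\chi(w)$ is holomorphic, the first residue equals $\frac12Q(z,z)\chi(z)+\Res_wu(z,w)\chi(w)$. Hence
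\begin{equation}\label{eq:key}
\xi|_D=\mu(\bar Q)(\chi)+\tfrac12\big(m(Q)\chi\big)|_D .
\end{equation}
This proves (i).

For (ii), take $\chi$ bounded by $D'$, so that $\psi_{\omega_j}\in H^0(L+D')$. By \eqref{eq:RR}, the sections in $sH^0(D+D')$ have arbitrary principal parts along $D'$. So $H^0(L+D')=H^0(L)+sH^0(D+D')$. Let $\omega\in H^0(K)$. For $\psi$ in the first summand, $\omega\psi/s$ is holomorphic near $D$. For $\psi$ in the second, all the poles of $\omega\psi/s$ lie on $D$. In both cases the residues on $D$ add up to zero. Together with \eqref{eq:key}, this gives
$$0=\sum_{p\in D}\Res_p\frac{\xi}{s}=\frac12\sum_{p\in D}\Res_p\frac{m(Q)}{s}\,\chi .$$
Since $\chi$ is arbitrary, $m(Q)/s$ vanishes on $D'$.
\end{proof}

\begin{proposition}\label{prop:bar}
Suppose that $C$ is not hyperelliptic. The composition $I_2\to\bigwedge^2V\to\bigwedge^2V_D$ has rank $\binom{g-2}2-\nu$ if $r=1$, and $\binom b2-e-\nu$ if $r\geq2$.
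\end{proposition}
\begin{proof}
The restriction $H^0(K)\to H^0(K|_D)$ is onto. So every $\bar Q\in\cR$ lifts to some $Q\in\Sym^2H^0(K)$, unique up to a sum of tensors $\omega\cdot\omega'$ with $\omega'\in H^0(K-D)$. By Lemma \ref{lem:mult} and Noether's theorem, $\bar Q\mapsto m(Q)$ gives an exact sequence
$$I_2\longrightarrow\cR\longrightarrow H^0(2K-D)/H^0(2K-D-D')\longrightarrow0 .$$
The quotient has dimension $c=g-2$ if $r=1$, and $c=e$ if $r\geq2$. By Lemma \ref{lem:key}(ii), the image of $I_2$ contains $\ker\mu$. By Lemma \ref{lem:key}(i), the required rank is then $\binom b2-c-\nu$. For $r=1$ we have $b=g-1$, and this number is $\binom{g-2}2-\nu$.
\end{proof}

\subsection{Quadrics from a pencil}\label{ss:pencil}

Let $X_0,X_1$ be sections of a line bundle $A$ without common zeros. For $\alpha,\beta\in H^0(K-A)$, consider the quadric $Q_{\alpha\beta}=X_0\alpha\cdot X_1\beta-X_1\alpha\cdot X_0\beta\in I_2$. Formula \eqref{eq:sigma} gives
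\begin{equation}\label{eq:scroll}
\sigma_L(Q_{\alpha\beta})(x)=[\alpha u_\beta-\beta u_\alpha],\qquad u_\beta:=X_0\psi_{X_1\beta}-X_1\psi_{X_0\beta}\in H^0(L+A).
\end{equation}
We use these quadrics to study the kernel $V_0\wedge V$ of $\bigwedge^2V\to\bigwedge^2V_D$.

\begin{proposition}\label{prop:pencil}
Suppose that $C$ is not hyperelliptic, that $r\geq3$, and that $L-D=(r-1)A$ is of pencil type. Let $V'\subseteq V$ be the subspace of classes vanishing on $D'$. Then
$$\im\sigma_L\cap(V_0\wedge V)=V_0\wedge V' .$$
\end{proposition}
\begin{proof}
Let $f=(X_0:X_1)\colon C\to\PP^1$ be the associated map, of degree $d\geq3$. We identify $K_{\PP^1}$ with $\cO(-2)$ in such a way that $\tr\gamma=\sum_{X_0=0}\Res\gamma/(X_0X_1)$ for $\gamma\in H^0(K+2A)$. The trace maps $H^0(K+L-D)$ onto $H^0(\cO(r-3))$. It kills $W$, because holomorphic differentials have trace zero. Comparing dimensions, it identifies $V_0$ with $H^0(\cO(r-3))$.

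The bundle $f_*L$ contains $\cO(r-1)$ and has $h^0=r$. It also carries the perfect symmetric pairing $\tr(uu')$ with values in $\cO(-2)$. Hence
\begin{equation}\label{eq:split}
f_*L\cong\cO(r-1)\oplus\cO(-1)^{\oplus (d-2)}\oplus\cO(-r-1).
\end{equation}
For degree reasons, $\cO(r-1)$ is orthogonal to itself and to the middle summand. So the pairing is non-degenerate on the latter. We can thus choose $u_1,\dots,u_{d-2}\in H^0(L+A)$ with $\tr(u_ju_k)=\delta_{jk}$, forming a basis modulo $H^0(A)H^0(L)$. This last subspace is orthogonal to all of $H^0(L+A)$.

Represent $x\in V^\vee$ by $\chi$ supported away from $X_0=0$. For $u\in H^0(L+A)$, the residue theorem gives
$$\tr(uu_\beta)=-\sum_{X_0=0}\Res\frac{u\,\psi_{X_0\beta}}{X_0}=\sum\Res\chi u\beta=\langle x,u\beta\rangle .$$
So $u_\beta\equiv\sum_j\langle x,u_j\beta\rangle u_j$ modulo $H^0(A)H^0(L)$, and \eqref{eq:scroll} becomes
$$\sigma_L(Q_{\alpha\beta})=\sum_j[u_j\alpha]\wedge[u_j\beta].$$
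Let $s_D$ be the canonical section of $\cO(D)$, and take $\alpha=s_DFu_k$ with $F\in H^0(\cO(r-3))$. Then $[u_j\alpha]=\delta_{jk}F\in V_0$, so $\sigma_L(Q_{\alpha\beta})=F\wedge[u_k\beta]$.

We claim that the classes $[u_k\beta]$ span $V'$. Their span contains $V_0$, by the computation of $[u_k\alpha]$ just made. By \eqref{eq:split} we have $h^0(A+D)=2=h^0(A)$, so $H^0(K-A)$ surjects onto $H^0((K-A)|_D)$. The image of the span in $V_D$ therefore consists of the sections vanishing on the greatest common divisor of $D$ and the divisors of the $u_k$. Again by \eqref{eq:split}, the space $H^0(K-D)=H^0(L+(r-1)A)$ is spanned by products of forms in $X_0,X_1$ with sections of $L$ and with the $u_k$. So this greatest common divisor is $D'$. The claim follows, and with it the inclusion $V_0\wedge V'\subseteq\im\sigma_L$.

Conversely, suppose that $\sigma_L(Q)\in V_0\wedge V$. Let $x_p\in V^\vee$ be the evaluation at a point $p\in D'$. It kills $V_0$, so $\sigma_L(Q)(x_p)\in V_0$. For a suitable $\phi\in H^0(D+p)$ we may take $\psi_\omega=\omega(p)s\phi$, and then $\sigma_L(Q)(x_p)=[Q(\cdot,p)s\phi]$. By Lemma \ref{lem:Dprime}, $s\phi/s_D$ is pulled back from $\PP^1$, while $Q(\cdot,p)\in H^0(K)$ has trace zero. Hence $\sigma_L(Q)(x_p)=0$. Since $D'$ is reduced, the $x_p$ span the annihilator of $V'$. Thus $\sigma_L(Q)$ lies in $\bigwedge^2V'\cap(V_0\wedge V)=V_0\wedge V'$.
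\end{proof}

\subsection{The rank of $\sigma_L$}

\begin{theorem}\label{thm:sigma}
Let $r\geq1$. If $C$ is hyperelliptic, then $\sigma_L=0$. Otherwise
$$\rk\sigma_L=\binom v2-\nu-(r-1)e .$$
If $r=1$, then $\dim\ker\sigma_L=\nu$ in both cases.
\end{theorem}
\begin{proof}
Suppose that $C$ is not hyperelliptic. If $r=1$, then $V\to V_D$ is injective and $\dim I_2=\binom{g-2}2$, so Proposition \ref{prop:bar} gives both claims. If $r\geq2$, the image of $I_2$ in $\bigwedge^2V_D$ has codimension $\nu+e$. If $r=2$, then $V=V_D$ and we are done. If $L-D$ is not of pencil type, then again $V=V_D$, and $e=0$ by Lemma \ref{lem:Dprime}. In the remaining case, Proposition \ref{prop:pencil} adds $\dim V_0\cdot\dim V/V'=(r-2)e$ to the codimension.

Suppose now that $C$ is hyperelliptic, and let $A$ be the $g^1_2$. The quadrics $Q_{\alpha\beta}$ span $I_2$, since the ideal of a rational normal curve is generated by $2\times2$ minors. We have $h^0(L-A)\leq r-1$. Riemann--Roch and the base point free pencil trick give
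$$h^0(L+A)=2+h^0(L-A)\leq 2r-h^0(L-A)=\dim H^0(A)H^0(L).$$
So $H^0(L+A)=H^0(A)H^0(L)$, and the class \eqref{eq:scroll} is zero. If $r=1$, then $D$ consists of $g-1$ distinct Weierstrass points, and any two of them satisfy $h^0(L+q-p)\geq2$. Hence $\nu=\binom{g-1}2=\dim I_2$.
\end{proof}

\section{Susy curves with periods}\label{sec:susy}

In this section we define the period matrix without assumptions on the spin structure. We work with complex superspaces and superstacks as in \cite{CV}. The bosonic quotient $S/\Gamma$ of a superspace $S$ has the same points as $S$, and its structure sheaf is the even part of $\cO_S$.

\subsection{The definition}

We will use the following standard results.

\begin{fact}\label{fact}
\noindent
\begin{enumerate}[(i)]
\item \textup{(\cite{LR}, \cite[Sections 4 and 5]{CV})} The superstack $\sM_g$ is smooth, separated and Deligne--Mumford, and its tangent space at $C_L$ is $H^1(T_C)|H^1(-L)$. In particular, a deformation of $C_L$ over a smooth base with bijective Kodaira--Spencer map is a Kuranishi family.
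\item \textup{(\cite[Section 2.1]{FKP})} On a susy curve $\pi\colon\cC\to S$ there is an exact sequence
$$0\to\pi^{-1}\cO_S\to\cO_\cC\xrightarrow{\ \delta\ }\Ber(\cC)\to0,$$
where $\delta F=[dz|d\theta]\,(\partial_\theta+\theta\partial_z)F$ in superconformal coordinates.
\end{enumerate}
\end{fact}

We grade $\Ber(\cC)$ so that $\delta$ is even. The periods of a section of $\pi_*\Ber(\cC)$ are given by the coboundary map of this sequence. Locally on $S$, fix a symplectic basis $\fa_i,\fb_i$ of the first homology of the fibres.

\begin{definition}[Susy curve with periods]
A susy curve $\cC\to S$ \emph{admits periods} if, locally on $S$, there are even sections $\hat\omega_1,\dots,\hat\omega_g$ of $\pi_*\Ber(\cC)$ with $\oint_{\fa_i}\hat\omega_j=\delta_{ij}$. Its period matrix is $\Omega_{ij}=\oint_{\fb_i}\hat\omega_j$.
\end{definition}

The condition holds if and only if every holomorphic differential on the reduced curve of a fibre extends to a local section of $\pi_*\Ber(\cC)$. So it does not depend on the homology basis. It is also stable under base change.

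\subsection{Kuranishi family}\label{ss:kur}

We use the familiar family in which each odd modulus is concentrated at one point (a delta function gravitino, in the language of \cite{Wi}). Let $(\bar C,\cL)\to(B,0)$ be a Kuranishi family of the spin curve $(C,L)$, with coordinates $t_1,\dots,t_{3g-3}$ on $B$. We shrink $B$ whenever needed. Put $n=2g-2$, and choose distinct points $q_1,\dots,q_n\in C$ with $H^0(K+L-\sum q_a)=0$. Extend them to sections over $B$, with relative coordinates $z_a$ and square roots $\theta_a$ of $dz_a$. For a meromorphic section $\xi$ of a power of $\cL$, we write $\xi[a]$ for the constant term of its Laurent expansion at $q_a$.

Let $U=B\times\C^{0|n}$, with odd coordinates $\eta_1,\dots,\eta_n$. Pull back the split susy curve $\bar C_{\cL}$ to $U$, remove the sections $q_a$, and glue back discs with the superconformal coordinates
\begin{equation}\label{eq:glue}
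z_a'=z_a+\theta_a\eta_a/z_a,\qquad\theta_a'=\theta_a+\eta_a/z_a .
\end{equation}
Up to a universal non-zero constant, which we normalize to one, the Kodaira--Spencer class of $\partial/\partial\eta_a$ is represented by the principal part $1/z_a$ of $-L$. These classes form a basis of $H^1(-L)$, so we have a Kuranishi family. The odd cotangent space $H^0(K+L)$ is identified with the linear forms in the $\eta_a$ by
\begin{equation}\label{eq:ident}
\xi\longmapsto\textstyle\sum_a\xi[a]\,\eta_a .
\end{equation}

Let $\omega_1,\dots,\omega_g$ be the normalized relative differentials of $\bar C/B$, and let $\tau$ be their period matrix. Let $\beta_a$ be the relative differential with zero $\fa$-periods whose only pole is at $q_a$, with principal part $d(1/z_a)$. Define matrices by $\ms w_{aj}=\omega_j[a]$ and $\ms k_{aa'}=\beta_{a'}[a]$. By the bilinear relations, $\ms k$ is symmetric and
$$\textstyle\oint_{\fb_j}\beta_a=-\varpi\,\ms w_{aj},\qquad\varpi:=2\pi\sqrt{-1}.$$

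The direct image of $\cL(\sum q_a)$ is locally free of rank $n$. Choose a frame, and define $n\times n$ matrices $\ms R,\ms T$ on $B$ as follows: if a section $\psi$ has coordinate column $y$, its expansion at $q_a$ is $(\ms Ry)_a/z_a+(\ms Ty)_a+\cdots$. With $\eta=\diag(\eta_1,\dots,\eta_n)$, put
$$\ms M=\ms R-\eta\,\ms k\,\eta\,\ms T,\qquad\ms N=\eta\,\ms w .$$
The entries of $\ms M$ are even and those of $\ms N$ are odd. Transposes are taken without signs. The residue theorem for $\psi\psi'$ shows that $\ms T^t\ms R$ is skew. Since $\eta\ms k\eta$ is skew too,
\begin{equation}\label{eq:skew}
\ms T^t\ms M=-\ms M^t\ms T .
\end{equation}

\begin{lemma}\label{lem:sections}
Let $\pi\colon\cC\to S$ be the pull-back of this family along a morphism $S\to U$. Local sections of $\pi_*\Ber(\cC)$ correspond bijectively to the pairs $(c,y)\in\cO_S^g\oplus\cO_S^n$ such that $\ms My=\ms Nc$. The section is even when $c$ is even and $y$ is odd. Its $\fa$-periods are $c$, and its $\fb$-periods are $\tau c-\varpi\,\ms N^t\ms Ty$.
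\end{lemma}
\begin{proof}
Away from the $q_a$, we identify $\delta(f+\theta\psi)$ with the pair $(df,\psi)$. So a section of $\Ber(\cC)$ is there a pair $(\omega,\psi)$ of sections of $K$ and $\cL$ on $\bar C\times_BS$, and its periods are those of $\omega$. By \eqref{eq:glue} and $\eta_a^2=0$,
$$f_0(z_a')+\theta_a'\psi_0(z_a')=\Big(f_0+\frac{\eta_a}{z_a}\psi_0\Big)+\theta_a\Big(\psi_0+\frac{\eta_a}{z_a}\frac{df_0}{dz_a}\Big).$$
Thus $(\omega,\psi)$ extends over the $a$-th disc if and only if $\omega-d(\eta_a\psi/z_a)$ and $\psi-\eta_a\omega/z_a$ are holomorphic. This is equivalent to asking that $\omega$ and $\psi$ have the principal parts
\begin{equation}\label{eq:pp}
\eta_a\psi[a]\,d(1/z_a)\qquad\text{and}\qquad\eta_a\omega[a]/z_a ,
\end{equation}
because either condition forces $\eta_a\omega$ and $\eta_a\psi$ to be holomorphic.

The direct images of $\cL(\sum q_a)$ and $K(2\sum q_a)$ commute with base change, as these bundles have no $H^1$ on the fibres. So $\psi$ is given by a column $y$. The first condition in \eqref{eq:pp} says that $\omega=\sum_j c_j\omega_j+\sum_a(\eta\ms Ty)_a\beta_a$ for some $c$. The second then reads $\ms Ry=\eta(\ms wc+\ms k\eta\ms Ty)$, which is $\ms My=\ms Nc$. The periods are read off from the expression for $\omega$.
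\end{proof}

\subsection{The period map}

\begin{proposition}\label{prop:eq}
\noindent
\begin{enumerate}[(i)]
\item The curve induced by $S\to U$ admits periods if and only if, locally on $S$, the equation $\ms M\Psi=\ms N$ has a solution $\Psi$ with odd entries. In this case
\begin{equation}\label{eq:Omega}
\Omega=\tau-\varpi\,\ms N^t\ms T\Psi .
\end{equation}
This matrix is symmetric and independent of the choice of the $\hat\omega_j$.
\item Near $0\in U$ there are an even $r\times r$ matrix $\ms A$ with $\ms A(0)=0$ and an odd $r\times g$ matrix $\ms E$, such that the condition in (i) is equivalent to the local solvability of $\ms Au=\ms E$. Under \eqref{eq:ident}, the linear part of $\ms E_{kj}$ at $0$ is $s_k\omega_j$, for some basis $s_1,\dots,s_r$ of $H^0(L)$.
\item If $r=1$, then $\ms A=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i). The criterion and the formula follow from Lemma \ref{lem:sections}. By \eqref{eq:skew} we have $\ms N^t\ms T=\Psi^t\ms M^t\ms T=-\Psi^t\ms T^t\ms M$. So a section with $c=0$ has zero $\fb$-periods, which gives the independence. Moreover $\Omega=\tau+\varpi\,\Psi^t(\ms T^t\ms M)\Psi$ is symmetric, because $\Psi$ is odd and $\ms T^t\ms M$ is skew.

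Part (ii). The kernel of $\ms M(0)=\ms R(0)$ is $H^0(L)$. By Serre duality, its image is cut out by the row vectors $(s[a])_a$ with $s\in H^0(L)$. Row and column operations give invertible even matrices $\ms G,\ms H$ near $0$ with $\ms G\ms M\ms H=\diag(1_{n-r},\ms A)$ and $\ms A(0)=0$. Let $\ms E$ consist of the last $r$ rows of $\ms G\ms N$. The equivalence is then clear. The last $r$ rows of $\ms G(0)$ annihilate the image of $\ms R(0)$, so they are $(s_k[a])_a$ for a basis $s_k$. The linear part of $\ms E_{kj}$ is therefore $\sum_as_k[a]\omega_j[a]\eta_a$.

Part (iii). Let $y$ and $\ell$ be the last columns of $\ms H$ and $\ms G^{-1}$, so that $\ms My=\ms A\ell$. As $y$ is even, \eqref{eq:skew} gives $0=y^t\ms T^t\ms My=\ms A\cdot(\ms Ty)^t\ell$. At the origin, $(\ms Ty)^t$ is a non-zero multiple of the last row of $\ms G$. Hence $(\ms Ty)^t\ell$ is a unit.
\end{proof}

The proof of (i) shows that, if $\cC\to S$ admits periods, the image of $\pi_*\Ber(\cC)$ in $R^1\pi_*\mathbb Z\otimes\cO_S$ is the Lagrangian subbundle given by the graph of $\Omega$. Since $\Omega\equiv\tau$ modulo nilpotents, $\Omega$ maps to the Siegel space $\HH_g$, and we get a morphism $S/\Gamma\to\mathcal A_g$. As in \cite[Section 6.1]{CV}, the symmetric theta divisor $\Theta_L\subset J(C)$ attached to the spin structure lifts it along the \'etale map $\N_g\to\mathcal A_g$. This defines the \emph{period map}
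$$P_S\colon S/\Gamma\longrightarrow\N_g .$$

\begin{corollary}\label{cor:stack}
In the open substack of $\sM_g$ where $h^0(L)=1$, the susy curves that admit periods form a smooth closed substack $\sZ_g$ of dimension $3g-3|g-2$. Its bosonic truncation is the stack of all spin curves with $h^0(L)=1$.
\end{corollary}
\begin{proof}
The locus $h^0(L)=1$ is open because the parity of $h^0(L)$ is locally constant. By Proposition \ref{prop:eq}, a morphism $S\to U$ gives a curve admitting periods if and only if it factors through $Z=\{\ms E=0\}$. The $g$ odd functions $\ms E_{1j}$ have linearly independent linear parts $s_1\omega_j$. So they are part of a coordinate system of $U$.
\end{proof}

\section{Infinitesimal period map}\label{sec:inf}

We now relate the periods to the map $\sigma_L$. The cotangent space of $\sM_g/\Gamma$ at $C_L$ is that of $U/\Gamma$ at $0$. It has the basis $t_i$, $\eta_a\eta_{a'}$ with $a<a'$, and the products span a canonical copy of $\bigwedge^2H^0(K+L)$. The subspace $\TT_L$ of the introduction is the annihilator of $W\wedge H^0(K+L)$. We thus have an exact sequence
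$$0\to\textstyle\bigwedge^2V\to\TT_L^\vee\to H^0(2K)\to0 .$$
A deformation of $C_L$ over $(S,0)$ is classified by a germ $(S,0)\to(U,0)$. We denote by $\kappa_S\colon T_0(S/\Gamma)\to T_0(U/\Gamma)$ the induced map.

\begin{theorem}\label{thm:diff}
Let $(C,L)$ be any spin curve of genus $g\geq2$.
\begin{enumerate}[(i)]
\item For every deformation admitting periods, $\im\kappa_S\subseteq\TT_L$. Equality holds for some such deformation.
\item There is a unique linear map $dP_L\colon\TT_L\to\Sym^2H^1(C,\cO)$ with $(dP_S)_0=dP_L\circ\kappa_S$ for every deformation admitting periods.
\item On $H^1(T_C)$, the map $dP_L$ is the differential of the classical period map. Its transpose sends $I_2$ to $\bigwedge^2V$ by a non-zero multiple of $\sigma_L$. In particular, the cokernel of $dP_L$ is dual to $\ker\sigma_L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $R_0\oplus R_1$ be the local superring of $S$ at $0$, and let $\m$ be the maximal ideal of $R_0$. Note that $R_1R_1\subseteq\m$. We use the same symbol for a function on $U$ and for its pull-back.

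Part (i). If $\ms Au=\ms E$ on $S$, the entries of $\ms E$ lie in $\m R_1$. They are congruent to their linear parts modulo $\m R_1$, and these linear parts span $W$. Hence
\begin{equation}\label{eq:W}
W\ \text{maps into}\ \m R_1,\qquad W\cdot R_1\subseteq\m^2 .
\end{equation}
This gives the inclusion. For the equality, take $S=\{\ms Au=\ms E\}\subseteq U\times\C^{0|rg}$, where the entries of $u$ are the new odd coordinates. The induced deformation admits periods. The equations of $S$ are odd, and their linear parts span $W$. So the cotangent space of $S/\Gamma$ at $0$ is $\langle t_i\rangle\oplus\bigwedge^2(V\oplus\C^{rg})$, and $\TT_L^\vee=\langle t_i\rangle\oplus\bigwedge^2V$ injects into it.

Part (ii). Let $x^1,\dots,x^v$ be a basis of $V^\vee$, with $x^k$ represented by the principal parts $x^k_a/z_a$. Let $\zeta_1,\dots,\zeta_v$ be linear forms in the $\eta_a$ that represent the dual basis of $V$. By \eqref{eq:W}, $\eta_a\equiv\sum_kx^k_a\zeta_k$ modulo $\m R_1$. On the central fibre, choose $\psi^k_j\in H^0(L+\sum q_a)$ with principal parts $x_a^k\omega_j[a]/z_a$.

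Reduce the equation $\ms M\Psi=\ms N$ modulo $\m R_1$. It shows that the $j$-th column of $\Psi$ is congruent to $\sum_k\psi^k_j\zeta_k$ plus an element of $H^0(L)\otimes R_1$. The contribution of this last element to $\ms N^t\ms T\Psi$ lies in $W\cdot R_1+\m^2=\m^2$. So \eqref{eq:Omega} gives
\begin{equation}\label{eq:second}
\Omega_{ij}\equiv\tau_{ij}(t)-\varpi\sum_{a,k}\omega_i[a]\,\psi^k_j[a]\;\eta_a\zeta_k\pmod{\m^2},
\end{equation}
where the coefficients in the sum are computed on the central fibre. The right hand side is a function on $U/\Gamma$ that does not depend on $S$. We define $dP_L$ by restricting its differential to $\TT_L$. By (i), this map takes values in symmetric matrices, and it is the only one with the required property.

Part (iii). The first claim is clear from \eqref{eq:second}. The codifferential of $\tau$ is a non-zero multiple of $m$, so the kernel of $dP_L^\vee$ is contained in $I_2$. Let $Q\in I_2$ and $\xi^k=\sum Q_{ij}\omega_i\psi_j^k$. Differentiating $\sum Q_{ij}\omega_i\omega_j=0$ with respect to $z_a$ gives $\sum Q_{ij}\omega_i'\omega_j=0$. Therefore the poles of the $\psi_j^k$ do not contribute to the constant term of $\xi^k$, and $\xi^k[a]=\sum Q_{ij}\omega_i[a]\psi^k_j[a]$. Now \eqref{eq:ident} and \eqref{eq:second} give
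$$dP_L^\vee(Q)=-\varpi\sum_k\sigma_L(Q)(x^k)\wedge\zeta_k=-2\varpi\,\sigma_L(Q).\qedhere$$
\end{proof}

\begin{corollary}\label{cor:rank}
The rank of $dP_L$ is given by the formula of Theorem \ref{T:A}(2). If $r=1$, the kernel and the cokernel of $dP_L$ both have dimension $\nu$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:diff}, $\rk dP_L=\rk m+\rk\sigma_L$. The rank of $m$ is $2g-1$ if $C$ is hyperelliptic, and $3g-3$ otherwise. Now apply Lemma \ref{lem:sigma} and Theorem \ref{thm:sigma}, and note that $\dim\TT_L=\binom{g+1}2$ when $r=1$.
\end{proof}

\begin{corollary}\label{cor:surj}
The map $dP_L$ is surjective if and only if $h^0(L+q-p)\leq1$ for all $p,q\in C$.
\end{corollary}
\begin{proof}
If $r=0$, both conditions hold. If $r=1$, both are equivalent to $\nu=0$, by Corollary \ref{cor:rank} and \eqref{eq:nu0}. Let $r\geq2$. The second condition fails for $p=q$, so we must show that $\sigma_L$ is not injective. If $C$ is hyperelliptic, then $g\geq3$, so $I_2\neq0$, while $\sigma_L=0$. Otherwise $g\geq4$. A non-constant function cannot preserve $H^0(K)$, so $W$ is strictly larger than $sH^0(K)$. Thus $v\leq g-3$, and $\binom v2<\binom{g-2}2=\dim I_2$.
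\end{proof}

By Riemann's singularity theorem, this is the condition on $L+C-C$ in Theorem \ref{T:A}(3).

\begin{remark}
The rank formula also decides injectivity. For $g\geq3$, the map $dP_L$ is injective if and only if $C$ is not hyperelliptic, $r\geq1$ and $\nu=(r-1)e=0$.
\end{remark}

\section{Periods of odd susy curves}\label{sec:odd}

From now on $r=1$. We write $P\colon\sZ_g/\Gamma\to\N_g$ for the period map, and $Z=\{\ms E=0\}\subset U$ for the chart of $\sZ_g$ at $C_L$. It has coordinates $t_1,\dots,t_{3g-3}\,|\,\zeta_1,\dots,\zeta_{g-2}$. We have $T_0(Z/\Gamma)=\TT_L$, and the differential of $P$ at $C_L$ is $dP_L$.

\subsection{The Torelli theorem}

Let $\sZ_g^\circ\subseteq\sZ_g$ be the locus where $\nu=0$. By Corollary \ref{cor:rank}, this is exactly the locus where $P$ is unramified. Let $N_g$ be the coarse space of $\N_g$.

\begin{theorem}\label{thm:torelli}
The locus $\sZ_g^\circ$ is open and dense in $\sZ_g$. The period map induces a locally closed embedding of the coarse space of $\sZ_g^\circ/\Gamma$ into $N_g$.
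\end{theorem}
\begin{proof}
By \eqref{eq:nu0}, the complement of $\sZ_g^\circ$ is the image of the Zariski closed set of quadruples $(C,L,p,q)$ with $h^0(L+q-p)\geq2$. The projection is proper, so $\sZ_g^\circ$ is Zariski open. The moduli stack of odd spin curves is irreducible, so for density one example suffices. If $g=2$, or if $g=3$ and $C$ is not hyperelliptic, then $I_2=0$, and $\nu=0$ by Theorem \ref{thm:sigma}. For $g\geq4$, Bullock \cite[Theorem 2.1]{Bu} proved that there is a pointed curve $(C,p)$ with $K=(2g-2)p$ and Weierstrass gaps $1,\dots,g-1,2g-1$. The theta characteristic $L=(g-1)p$ then has $h^0(L)=1$. Its base divisor is supported at one point, so $\nu=0$.

Let $C_L\in\sZ_g^\circ$. The homomorphism of analytic local rings
\begin{equation}\label{eq:local}
\Omega^*\colon\cO_{\HH_g,\tau(0)}\longrightarrow\cO_{Z/\Gamma,0}
\end{equation}
is bijective on cotangent spaces, hence surjective. It is equivariant for the finite group $G=\Aut(C_L)$, so it remains surjective on $G$-invariants. The invariants on the right form the local ring of the coarse space of $\sZ_g/\Gamma$. By the classical Torelli theorem, $\Aut(J(C),\Theta_L)$ is generated by the image of $G$ and by $-1$, which acts trivially on $\HH_g$. So the invariants on the left form the local ring of $N_g$.

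It remains to show that the map of coarse spaces is a homeomorphism onto a locally closed subset. This concerns only the coarse space $S_g$ of spin curves, in which our source is topologically an open subset. The map $S_g\to N_g$ is injective, by the classical Torelli theorem and because $\Theta_L$ determines $L$. The Torelli map of coarse spaces $M_g\to A_g$ is a closed embedding into an open subset of $A_g$, see \cite{OS}, and $S_g\to M_g$ is finite. So $S_g$ maps properly and injectively to the preimage of that open subset in $N_g$, which concludes the proof.
\end{proof}

In concrete terms, the period matrix of a deformation of $C_L\in\sZ_g^\circ$ that admits periods determines all its even moduli $t_i$, and all the products $\zeta_i\zeta_j$ of its odd moduli. This holds over any base.

\subsection{The super Schottky problem}

Fix $C_L\in\sZ_g^\circ$. In $\cO_{\HH_g,\tau(0)}$, let $\I$ be the ideal of the Jacobian locus, and let $\I^-$ be the kernel of \eqref{eq:local}. The latter is the ideal of the schematic image of the period map.

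\begin{theorem}\label{thm:schottky}
Let $g\geq4$. There are local coordinates $t_1,\dots,t_{3g-3}$ and $x_{ij}$, $1\leq i<j\leq g-2$, on $\HH_g$ such that, putting $x_{ji}=-x_{ij}$ and $x_{ii}=0$,
$$\I=(x_{ij}),\qquad\I^-=(x_{ij}x_{kl}+x_{ik}x_{jl}).$$
The quotient by $\I^-$ is free of rank $2^{g-3}$ over $\C\{t\}$. Moreover, $\I^d\subseteq\I^-$ if and only if $d\geq\lfloor g/2\rfloor$.
\end{theorem}
\begin{proof}
Choose preimages $t_i$ and $x_{ij}$ of $t_i$ and $\zeta_i\zeta_j$ under \eqref{eq:local}. They are coordinates, because \eqref{eq:local} is bijective on cotangent spaces. Setting $\zeta=0$ shows that the germ of the Jacobian locus is $\{x=0\}$. The quadrics in the statement lie in $\I^-$, since the $\zeta_i$ anticommute.

Modulo these quadrics, a monomial $x_{i_1i_2}\cdots x_{i_{2d-1}i_{2d}}$ changes sign under every transposition of adjacent indices. It therefore vanishes if an index is repeated, and in particular if $2d>g-2$. So the quotient by the quadrics is generated over $\C\{t\}$ by the monomials with increasing indices. These map to a basis of $\cO_{Z/\Gamma,0}=\C\{t\}\otimes\bigwedge^{\rm even}V$. Hence the quadrics generate $\I^-$. The other statements follow, since $\bigwedge^{2d}V=0$ exactly when $2d>g-2$.
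\end{proof}

In genus $4$ and $5$ the theorem gives $\I^-=\I^2$. In genus $4$, the image is thus locally the double of the Schottky divisor.

We end by making the coordinates explicit when $D=p_1+\dots+p_{g-1}$ is reduced. The formula has the same shape as the one of \cite{DP} for $r=0$. Since $H^0(K+L-p_1-\dots-p_{g-2})=sH^0(K)$, the evaluations at $p_1,\dots,p_{g-2}$ form a basis of $V^\vee$. So in Subsection \ref{ss:kur} we may take $q_a=p_a$ for $a\leq g-2$, and extend these points over $B$ as zeros of the section of $\cL$. For $j\leq g-2$, let $\psi^j$ be a section of $\cL(q_j)$ with principal part $1/z_j$. The matrix $\ms h_{ij}(t)=\psi^j[i]$ is skew: on each fibre it consists of values of the kernel $h$. In the next statement, $\ms w$, $\ms k$ and $\eta$ are restricted to the points $q_1,\dots,q_{g-2}$.

\begin{proposition}\label{prop:formula}
With these choices, $Z=\{\eta_{g-1}=\dots=\eta_{n}=0\}$. The period matrix on $Z$ is obtained by substituting $x_{ij}=\eta_i\eta_j$ in
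$$\Phi(t,x)=\tau-\varpi\,\ms w^t(1-\ms Y\ms k)^{-1}\ms Y\ms w,\qquad\ms Y_{ij}=\ms h_{ij}(t)\,x_{ij}.$$
If $\nu=0$, then $\Phi$ is a local isomorphism to $\HH_g$, and its inverse gives coordinates as in Theorem \ref{thm:schottky}.
\end{proposition}
\begin{proof}
Work on $Z'=\{\eta_{g-1}=\dots=\eta_n=0\}$. Given $c$, put $\gamma=(1-\ms Y\ms k)^{-1}\ms Y\ms wc$ with $\ms Y=\eta\ms h\eta$, and put $\rho=\eta(\ms wc+\ms k\gamma)$. Then $\eta\ms h\rho=\gamma$. So the pair $\omega=\sum c_j\omega_j+\sum\gamma_a\beta_a$, $\psi=\sum\rho_a\psi^a$ has the principal parts \eqref{eq:pp}. Its $\fa$-periods are $c$ and its $\fb$-periods are $\tau c-\varpi\ms w^t\gamma$. This proves the formula and the inclusion $Z'\subseteq Z$. The inclusion is an equality, because both sides are smooth of the same dimension.

The matrices $\ms Y$ and $\ms k$ are symmetric, so $\Phi$ maps a neighbourhood of the origin to $\HH_g$. Its differential at the origin is $dP_L$, which is bijective if $\nu=0$. In that case the components of $\Phi^{-1}$ are preimages of $t_i$ and $\eta_i\eta_j$ under \eqref{eq:local}, as required in the proof of Theorem \ref{thm:schottky}.
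\end{proof}

\end{document}
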